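\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{Result}
\newcommand{\eps}{\epsilon}

\title{Decomposing Triangle-Dense Graphs into Edge Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Roughgarden, and Seshadhri proved that a graph of triangle density $\tau$ has disjoint clusters of radius at most $2$ and density $\Omega(\tau^4)$ that together contain an $\Omega(\tau^4)$ fraction of its triangles. We give a short constructive proof. Each cluster is the union of the neighborhoods of two adjacent vertices, and a suitable pair is found by counting closed walks of length four. The proof also raises the fraction of triangles captured to $\Omega(\tau^3)$.
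\end{abstract}

\section{Introduction}\label{sec:intro}

Why must a graph in which many two-hop paths close into triangles break up into dense clusters? That it does is the decomposition theorem of Gupta, Roughgarden, and Seshadhri~\cite{GRS}. Finding one dense cluster is easy, since some vertex neighborhood will do. The difficulty is to find a cluster whose removal does not destroy far more triangles than it contains. The existing proof builds such a cluster by scoring and ranking the vertices near a carefully chosen seed. This paper shows that the neighborhood of an \emph{edge} already has the required property.

\subsubsection*{Triangle Density and Tightly-Knit Families}

All graphs are finite and simple. A \emph{wedge} is a path with two edges. We write $t(G)$ and $w(G)$ for the numbers of triangles and wedges in $G$, and $G|_S$ for the subgraph induced by $S$. The \emph{edge density} of a graph is the fraction of its vertex pairs that are edges. The next two definitions are from~\cite{GRS}.

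\begin{definition}[Triangle Density]
Set $\tau(G)=3t(G)/w(G)$, or $\tau(G)=0$ if $G$ has no wedges. We call $\tau(G)$ the \emph{triangle density} of $G$, and say that $G$ is \emph{$\tau$-triangle dense} if $\tau(G)\ge\tau$.
\end{definition}

\begin{definition}[Tightly-Knit Family]
Disjoint vertex sets $S_1,\dots,S_k$ form a \emph{$\rho$-tightly-knit family} in $G$ if every $G|_{S_i}$ has radius at most $2$, edge density at least $\rho$, and triangle density at least $\rho$. The family \emph{contains} the edges and triangles that lie within a single $S_i$.
\end{definition}

\subsubsection*{Our Results: A Short Proof of the Decomposition Theorem}

The following is the case $\eps=\tau/4$ of Theorem~\ref{thm:main}.

\begin{result}[Decomposition Theorem]\label{res:main}
For $\tau>0$, every $\tau$-triangle dense graph has a $(\tau/16)^4$-tightly-knit family that contains at least a $\tau^3/24576$ fraction of its triangles. The family can be found deterministically in polynomial time.
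\end{result}

The main theorem of~\cite{GRS} (Result~1 and Theorem~13 there) gives $\Omega(\tau^4)$ for both the density and the fraction of triangles. Result~\ref{res:main} matches the first bound and improves the second. Its whole proof is in \S\S\ref{sec:prelim}--\ref{sec:family}, and uses no outside result beyond the Cauchy--Schwarz inequality.

A second theorem of~\cite{GRS} captures edges, under a hypothesis on individual edges. The \emph{Jaccard similarity} of an edge $uv$ is $|N(u)\cap N(v)|/|(N(u)\cup N(v))\setminus\{u,v\}|$, where $N(\cdot)$ is the set of neighbors and $0/0$ is read as $0$. One more term in our argument gives the following, which is the case $\eps=\gamma^2/48$ of Theorem~\ref{thm:edges}.

\begin{result}[Capturing Edges]\label{res:edges}
Let $0<\gamma\le1$. If at least a $1-\gamma/4$ fraction of the edges of a graph have Jaccard similarity at least $\gamma$, then some $\Omega(\gamma^8)$-tightly-knit family contains an $\Omega(\gamma^{11/3})$ fraction of the edges.
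\end{result}

The corresponding quantities in~\cite[Theorem~14]{GRS} are $1-\gamma^2/32$, $\Omega(\gamma^{12})$, and $\Omega(\gamma^4)$.

\subsection{Discussion}

\paragraph{Earlier Proofs.}
The proof in~\cite{GRS} alternates between cleaning the graph and extracting a cluster. Cleaning deletes edges of low Jaccard similarity, which makes the degrees of adjacent vertices comparable (Lemma~9 there). Extraction starts at a vertex $i$ of maximum degree, scores each vertex by the number of triangles it forms with edges inside $N(i)$, and adds the highest scorers to $N(i)$. The analysis bounds the sum of the scores and the sum of their square roots (Claim~12), and combines these bounds with an inequality for sorted sequences (Lemma~10 and Theorem~11).

The later treatments that we know of share this design. The survey~\cite{RS} sketches the same proof and omits the extraction estimate. Basu, Bera, and Seshadhri~\cite{BBS} adapt it to the normalized adjacency matrix. Basu et al.~\cite{BPQ} and Basu and Seshadhri~\cite{BS}, who prove different covering theorems, replace the ranking by a threshold. They retain the edge cleaning, the degree comparison, and the square-root estimate, and state their bounds with unspecified polynomial losses.

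\paragraph{What Is Simpler?}
Our proof of Result~\ref{res:main} has no Jaccard similarities, no comparison of adjacent degrees, no extremal seed, and no ranking or thresholding of vertices for admission to a cluster. One double count replaces the extraction analysis. That count needs only a hypothesis on vertices, so we clean by deleting vertices, and every graph in the proof is an induced subgraph of the input.

Our procedure differs from that of~\cite{GRS}, and we claim only polynomial running time for it. The authors of~\cite{GRS} report an implementation of theirs in time proportional to the number of wedges, and also apply it to planted clusterings. We do not pursue either point.

\paragraph{What Is Borrowed?}
Alternating cleaning with extraction, charging cleaned triangles to wedges, and weighting triangles by inverse degrees to keep track of edges are all ideas from~\cite{GRS}. Averaging over vertices was used to find a single good neighborhood in a triangle-dense graph by Gleich and Seshadhri~\cite{GS} and by Konar and Sidiropoulos~\cite{KS}. Claim~\ref{clm:walks} is the classical four-cycle case of Sidorenko's inequality~\cite{Sid}. Choosing a neighborhood by comparing an average gain with an average penalty is familiar from dependent random choice~\cite{FS}. To our knowledge, the use of edge neighborhoods for this theorem, and the count in Lemma~\ref{lem:extract}, are new.

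\section{The idea of the proof}\label{sec:over}

For an edge $uv$, let
\[ S_{uv}=N(u)\cup N(v). \]
This set contains $u$ and $v$, and induces a subgraph of radius at most $2$ around either of them. To see why it should hold many triangles, consider a wheel with hub $x$ and rim $u,v,y,z$, in this cyclic order. Each vertex of the triangle $xyz$ is adjacent to $u$ or to $v$. So \emph{every four-cycle in a vertex neighborhood places a triangle inside an edge neighborhood}.

Suppose for illustration that the graph is $d$-regular on $n$ vertices, and that every vertex neighborhood has edge density $\eps$. Ignore constant factors. Each vertex neighborhood has average degree $\eps d$, and therefore at least $\eps^4d^4$ closed walks of length four. Sharing these $n\eps^4d^4$ walks among $nd$ edges, we find a set $S_{uv}$ with $\eps^4d^3$ triangles. It has at most $2d$ vertices and meets about $\eps d^3$ triangles. Its density is thus $\Omega(\eps^4)$, and it keeps an $\Omega(\eps^3)$ fraction of the triangles that its removal destroys.

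Unequal degrees cause no trouble. After summing over all edges, the gain and both costs can be compared with the same fourth moment. Vertices with sparse neighborhoods are simply deleted, as they lie in few triangles relative to their wedges.

\section{Extracting edge neighborhoods}\label{sec:extract}

We record two standard facts in \S\ref{sec:prelim} and define cleaning in \S\ref{sec:clean}. The double count is in \S\ref{sec:cluster}, and \S\ref{sec:family} deduces the decomposition theorem. The extension to edges, which that theorem does not need, is in \S\ref{sec:edges}.

\subsection{Preliminaries}\label{sec:prelim}

Throughout, $H$ is an induced subgraph of the input graph $G$, and notation refers to $H$ unless $G$ is indicated. A vertex $x$ has degree $d_x$ and lies in $t_x$ triangles, so $H|_{N(x)}$ has $d_x$ vertices and $t_x$ edges. For $S\subseteq V(H)$, we let $e(S)$ and $t(S)$ count the edges and triangles of $H|_S=G|_S$. A sum $\sum_{uv}$ runs over the unordered edges of $H$.

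\begin{claim}\label{clm:dense}
If $|S|\ge3$ and $t(S)\ge\rho\binom{|S|}{3}$, then $G|_S$ has edge density and triangle density at least $\rho$.
\end{claim}

\begin{proof}
An edge lies in at most $|S|-2$ triangles of $G|_S$, so $e(S)\ge 3t(S)/(|S|-2)\ge\rho\binom{|S|}{2}$. Three vertices span at most three wedges, so $\tau(G|_S)\ge t(S)/\binom{|S|}{3}\ge\rho$.
\end{proof}

\begin{claim}\label{clm:walks}
A graph of average degree $a$ has at least $a^4$ closed walks of length four, that is, tuples $(u,v,y,z)$ of not necessarily distinct vertices such that $uv,vy,yz,zu$ are edges.
\end{claim}

\begin{proof}
Let the graph have $n$ vertices. For each of the $n^2$ ordered pairs $(u,y)$, let $c_{uy}$ be the number of common neighbors. By Cauchy--Schwarz, applied twice, the number of closed walks is
\[ \sum_{(u,y)}c_{uy}^2\ \ge\ \Big(\frac1n\sum_{(u,y)}c_{uy}\Big)^2=\Big(\frac1n\sum_v \deg(v)^2\Big)^2\ \ge\ a^4. \qedhere\]
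\end{proof}

\subsection{Cleaning by vertices}\label{sec:clean}

Fix a parameter $\eps>0$, and write $\delta=\eps/2$.

\begin{definition}
A vertex $x$ of $H$ is \emph{poor} if $t_x\le\eps\binom{d_x}{2}$. The graph $H$ is \emph{clean} if it has no poor vertex.
\end{definition}

Vertices of degree $0$ or $1$ are poor. In a clean graph, the average degree $a_x=2t_x/d_x$ of $H|_{N(x)}$ therefore satisfies
\begin{equation}\label{eq:clean}
a_x\ \ge\ \eps(d_x-1)\ \ge\ \delta d_x \qquad\text{for every vertex $x$.}
\end{equation}

\subsection{Finding one edge neighborhood}\label{sec:cluster}

\begin{lemma}\label{lem:extract}
Every nonempty clean graph $H$ has an edge $uv$ for which $S=S_{uv}$ satisfies
\begin{equation}\label{eq:good}
t(S)\ \ge\ \frac{\delta^4}{96}\,|S|^3+\frac{\delta^3}{12}\sum_{z\in S}t_z .
\end{equation}
\end{lemma}

\begin{proof}
Since $H$ has an edge, it suffices to prove \eqref{eq:good} summed over all edges. We compare each of the three sums with $M=\sum_x a_x^4$.

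\emph{Triangles inside.} By Claim~\ref{clm:walks}, there are at least $M$ tuples $(x,u,v,y,z)$ in which $(u,v,y,z)$ is a closed walk in $H|_{N(x)}$. In each of them, $uv$ is an edge and $xyz$ is a triangle. The triangle lies in $S_{uv}$, because $x,z\in N(u)$ and $y\in N(v)$. A given edge and triangle come from at most $2!\cdot3!=12$ tuples, so
\begin{equation}\label{eq:gain}
\sum_{uv}t(S_{uv})\ \ge\ \frac{M}{12}.
\end{equation}

\emph{Size.} We have $|S_{uv}|^3\le(d_u+d_v)^3\le4(d_u^3+d_v^3)$. By \eqref{eq:clean},
\begin{equation}\label{eq:size}
\sum_{uv}|S_{uv}|^3\ \le\ 4\sum_x d_x^4\ \le\ \frac{4M}{\delta^4}.
\end{equation}

\emph{Triangles met.} Each neighborhood $N(u)$ is used by the $d_u$ edges at $u$, so
\[ \sum_{uv}\sum_{z\in S_{uv}}t_z\ \le\ \sum_u d_u\sum_{z\in N(u)}t_z\ =\ \sum_{uv}(d_ut_v+d_vt_u). \]
By \eqref{eq:clean}, $d_ut_v=d_ud_va_v/2\le a_ua_v^2/(2\delta^2)$. Also $a_ua_v^2+a_va_u^2\le a_u^3+a_v^3$, the difference being $(a_u-a_v)^2(a_u+a_v)$. Hence
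\begin{equation}\label{eq:loss}
\sum_{uv}\sum_{z\in S_{uv}}t_z\ \le\ \frac{1}{2\delta^2}\sum_{uv}(a_u^3+a_v^3)\ =\ \frac1{2\delta^2}\sum_x d_xa_x^3\ \le\ \frac{M}{2\delta^3}.
\end{equation}

By \eqref{eq:size} and \eqref{eq:loss}, the right side of \eqref{eq:good} sums to at most $M/24+M/24$. By \eqref{eq:gain}, the left side sums to at least $M/12$.
\end{proof}

\subsection{Assembling the family}\label{sec:family}

\textbf{The procedure:} Start with $H=G$, and repeat until $H$ has no vertices. If $H$ has a poor vertex, delete it. Otherwise, choose an edge $uv$ satisfying \eqref{eq:good}, output $S_{uv}$, and delete the vertices of $S_{uv}$.

\medskip
Lemma~\ref{lem:extract} guarantees that the edge exists, and we find it by testing every edge. Each step deletes at least one vertex, so the procedure runs in polynomial time.

\begin{theorem}\label{thm:main}
Let $G$ be $\tau$-triangle dense, and let $0<\eps\le\tau/4$. The procedure outputs an $(\eps/4)^4$-tightly-knit family that contains at least an $\eps^3/384$ fraction of the triangles of $G$.
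\end{theorem}

\begin{proof}
The output sets are disjoint. An output set $S=S_{uv}$ contains $u$ and $v$, and each of its vertices is adjacent to one of them, so $G|_S$ has radius at most $2$. The first term of \eqref{eq:good} gives $t(S)>0$, hence $|S|\ge3$, and
\[ t(S)\ \ge\ \frac{\delta^4}{16}\binom{|S|}{3}=\Big(\frac\eps4\Big)^4\binom{|S|}{3}. \]
By Claim~\ref{clm:dense}, the family is $(\eps/4)^4$-tightly-knit.

Every triangle of $G$ disappears from $H$ at some step. Degrees never increase and each vertex is deleted once, so the deletions of poor vertices remove at most
\[ \eps\sum_x\binom{d_x(G)}{2}=\eps\,w(G)\ \le\ \frac{3\eps}{\tau}\,t(G)\ \le\ \frac34\,t(G) \]
triangles. The deletions of output sets thus remove at least $t(G)/4$. Deleting $S$ removes at most $\sum_{z\in S}t_z$ triangles, which is at most $12\,t(S)/\delta^3$ by the second term of \eqref{eq:good}. Summing over the output sets gives $\sum_S t(S)\ge\delta^3t(G)/48=\eps^3t(G)/384$.
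\end{proof}

This completes the proof of Result~\ref{res:main}. As in~\cite{GRS}, the clusters in fact have edge density $\Omega(\eps)$: if $d_u\ge d_v$, then $e(S_{uv})\ge t_u\ge\delta d_u^2/2\ge\delta|S_{uv}|^2/8$.

\subsection{Capturing edges}\label{sec:edges}

For Result~\ref{res:edges} we add a third term to the test \eqref{eq:good}. In a clean graph, let $b_u$ be the mean of $a_z$ over $z\in N(u)$. By convexity and \eqref{eq:clean},
\[ \sum_{uv}(b_u^3+b_v^3)=\sum_u d_ub_u^3\ \le\ \sum_u\sum_{z\in N(u)}a_z^3=\sum_z d_za_z^3\ \le\ \frac M\delta . \]
Together with \eqref{eq:gain}--\eqref{eq:loss}, this shows that a nonempty clean graph has an edge $uv$ for which $S=S_{uv}$ satisfies
\begin{equation}\label{eq:good2}
t(S)\ \ge\ \frac{\delta^4}{144}\,|S|^3+\frac{\delta^3}{18}\sum_{z\in S}t_z+\frac{\delta}{36}\,(b_u^3+b_v^3),
\end{equation}
since each term on the right sums to at most $M/36$. The \emph{modified procedure} uses \eqref{eq:good2} in place of \eqref{eq:good}.

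\begin{theorem}\label{thm:edges}
Let $0<\gamma\le1$ and $0<\eps\le\gamma^2/48$. Suppose that at least a $1-\gamma/4$ fraction of the $m$ edges of $G$ have Jaccard similarity at least $\gamma$. The modified procedure outputs an $\Omega(\eps^4)$-tightly-knit family that contains $\Omega(\eps^{5/6}\gamma^2m)$ edges. If also $\eps\le\tau(G)/4$, the family contains an $\Omega(\eps^3)$ fraction of the triangles.
\end{theorem}

\begin{proof}
The statements about radius, density, and triangles follow as in Theorem~\ref{thm:main}, with both bounds multiplied by $2/3$. That proof used $\eps\le\tau/4$ only for the fraction of triangles.

To count edges, give each triangle the weight $1/D$, where $D$ is the largest degree in $G$ of its three vertices. Let $W$ be the total weight of the triangles of $G$.

\emph{A lower bound on $W$.} In this paragraph all notation refers to $G$. Call an edge \emph{good} if its Jaccard similarity is at least $\gamma$. The ends of a good edge $uv$ have a common neighbor, so $d_u\ge2$, and they have at least $\gamma(d_u-1)\ge\gamma d_u/2$ common neighbors. Likewise $d_u-1\ge\gamma(d_v-1)$, so $d_v\le d_u/\gamma$. Suppose that $u$ lies on $g_u$ good edges and $h_u$ other edges. The number of ordered pairs $(v,z)$ such that $uvz$ is a triangle with $uv$ and $uz$ good is at least
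\[ g_u(\gamma d_u/2-h_u)\ \ge\ d_u(\gamma g_u/2-h_u). \]
Each such triangle weighs at least $\gamma/d_u$, and arises from at most six triples $(u,v,z)$. Since $\sum_u g_u\ge3m/2$ and $\sum_u h_u\le\gamma m/2$,
\[ W\ \ge\ \frac\gamma6\sum_u\Big(\frac{\gamma g_u}{2}-h_u\Big)\ \ge\ \frac{\gamma^2m}{24}. \]

\emph{An upper bound on $W$.} The triangles of the current graph $H$ at a non-isolated vertex $z$ weigh at most $t_z/d_z$ in total. So the deletions of poor vertices remove weight at most $\sum_z\eps d_z(G)/2=\eps m$, and deleting an output set $S=S_{uv}$ removes weight at most
\[ \frac12\sum_{z\in S}a_z\ \le\ \frac12(d_ub_u+d_vb_v). \]
A vertex of degree $d$ in $G|_S$ lies in at most $\min\{d^2,e(S)\}\le d\sqrt{e(S)}$ triangles of $G|_S$, and summing gives $t(S)\le e(S)^{3/2}$. Hence \eqref{eq:good2} yields $b_u\le(36/\delta)^{1/3}\sqrt{e(S)}$. From $e(S)\ge t_u\ge\delta d_u^2/2$ we get $d_u\le(2/\delta)^{1/2}\sqrt{e(S)}$. The same bounds hold for $v$, so deleting $S$ removes weight $O(\eps^{-5/6})\,e(S)$.

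All the weight is eventually removed, and $W-\eps m\ge\gamma^2m/48$. Therefore $\sum_S e(S)=\Omega(\eps^{5/6}\gamma^2m)$.
\end{proof}

\section{Three examples}\label{sec:examples}

These examples indicate the limits of the results. None is used in the proofs.

\begin{itemize}
\item \textbf{Why two neighborhoods?} As noted in~\cite{GRS}, removing a vertex and its neighbors from $K_{n,n,n}$ keeps only $n^2$ of the $n^3$ triangles and destroys the rest. The neighborhood of any edge is the whole graph.

\item \textbf{How dense can the clusters be?} Our clusters satisfy $t(S)=\Omega(\tau^4)\binom{|S|}3$, which is the form of density used in~\cite{RS}. In this form the exponent cannot go below $3$. For fixed $p\in(0,1)$, with high probability the random graph $G(n,p)$ has $\Theta(n^3)$ triangles and triangle density $p+o(1)$. By the bounded differences inequality, a given set of $s\ge3$ vertices has at least $2p\binom s2$ edges or at least $2p^3\binom s3$ triangles with probability $e^{-\Omega_p(s^2)}$. By a union bound, with high probability all such sets have $O_p(\log n)$ vertices. A disjoint family of them contains only $O_p(n\log^2n)$ triangles.

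\item \textbf{Why does Theorem~\ref{thm:edges} mention $\tau(G)$?} Fix $\rho\in(0,1]$, take the graph above with $p=\rho/2$, and add $Kn^2$ disjoint triangles on new vertices. For a large constant $K$, the fraction of edges with Jaccard similarity $1$ is as close to $1$ as we like. Clusters are connected, so a $\rho$-tightly-knit family contains only $O(n^2)$ of the $\Theta(n^3)$ triangles. Thus high Jaccard similarity on most edges does not by itself allow a constant fraction of the triangles to be captured. The triangle clause of~\cite[Theorem~14]{GRS}, as stated in the arXiv version, also needs a lower bound on $\tau(G)$. The main theorem of~\cite{GRS} is not affected.
\end{itemize}

\section{Conclusions}

The decomposition theorem for triangle-dense graphs follows from two operations: deleting a vertex whose neighborhood is sparse, and removing the neighborhood of an edge. A count of closed four-walks shows that one of the two can always be carried out at an acceptable cost. We end with three questions.

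\begin{enumerate}
\item Can the clusters be made to satisfy $t(S)=\Omega(\tau^3)\binom{|S|}3$, matching the random graph of \S\ref{sec:examples}?
\item Can clusters of density polynomial in $\tau$ always capture an $\Omega(\tau^2)$, or even an $\Omega(\tau)$, fraction of the triangles?
\item For constant $\tau$, can a suitable sequence of edge neighborhoods be found in time linear in the size of the graph and its number of wedges?
\end{enumerate}

\begin{thebibliography}{BPQ+24}

\bibitem[BBS22]{BBS}
S.~Basu, S.~K. Bera, and C.~Seshadhri.
\newblock Spectral triadic decompositions of real-world networks.
\newblock arXiv:2211.06352, 2022.

\bibitem[BPQ+24]{BPQ}
S.~Basu, D.~Paul-Pena, K.~Qian, C.~Seshadhri, E.~W. Huang, and K.~Subbian.
\newblock Covering a graph with dense subgraph families, via triangle-rich sets.
\newblock arXiv:2407.16850, 2024.

\bibitem[BS26]{BS}
S.~Basu and C.~Seshadhri.
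\newblock Finding many overlapping dense subgraphs using triadic cohorts.
\newblock arXiv:2609.04890, 2026.

\bibitem[FS11]{FS}
J.~Fox and B.~Sudakov.
\newblock Dependent random choice.
\newblock {\em Random Structures \& Algorithms}, 38:68--99, 2011.

\bibitem[GRS16]{GRS}
R.~Gupta, T.~Roughgarden, and C.~Seshadhri.
\newblock Decompositions of triangle-dense graphs.
\newblock {\em SIAM Journal on Computing}, 45(2):197--215, 2016.
\newblock Statement numbers refer to arXiv:1309.7440.

\bibitem[GS12]{GS}
D.~F. Gleich and C.~Seshadhri.
\newblock Vertex neighborhoods, low conductance cuts, and good seeds for local community methods.
\newblock In {\em Proceedings of KDD}, 2012.

\bibitem[KS20]{KS}
A.~Konar and N.~D. Sidiropoulos.
\newblock Mining large quasi-cliques with quality guarantees from vertex neighborhoods.
\newblock In {\em Proceedings of KDD}, 2020. arXiv:2008.07996.

\bibitem[RS20]{RS}
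T.~Roughgarden and C.~Seshadhri.
\newblock Distribution-free models of social networks.
\newblock Chapter~28 of {\em Beyond the Worst-Case Analysis of Algorithms}, Cambridge University Press. arXiv:2007.15743, 2020.

\bibitem[Sid93]{Sid}
A.~Sidorenko.
\newblock A correlation inequality for bipartite graphs.
\newblock {\em Graphs and Combinatorics}, 9:201--204, 1993.

\end{thebibliography}

\end{document}
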